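\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\trace}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-unimodular foliations and fibrations]
{A short proof of the fibration theorem for non-unimodular
transversely homogeneous foliations}
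\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mac\'ias-Virg\'os and Mart\'in-M\'endez gave conditions on a non-unimodular
transversely homogeneous foliation under which the ambient manifold, the leaf
closures, or an associated principal bundle must fiber over $S^1$. We give a
short proof of their theorem, by writing down a non-singular closed $1$-form.
It shows that the first alternative always holds.
\end{abstract}

\maketitle

\section{Introduction}

A foliation $\F$ on a manifold $M$ is called {\em transversely homogeneous}
when it is given by local submersions to a homogeneous space $N=G_0/K_0$ which
differ, on overlaps, by elements of $G_0$. We write $G$ and $K$ for the
quotients of $G_0$ and $K_0$ by the kernel of the action, so that $N=G/K$.
Blumenthal \cite{Blumenthal} showed that the local submersions can be
assembled, on a covering of $M$, into a {\em developing map}
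$f\colon\widetilde M\to N$. This map is equivariant for a subgroup
$\Gamma\subset G$, the {\em holonomy group}.

One says that $\F$ is {\em unimodular} when its base-like cohomology
\cite{Reinhart} does not vanish in degree $q=\dim N$. For Riemannian foliations
on compact manifolds, with the usual orientability assumptions, Masa
\cite{Masa} proved that this property characterizes tautness. The first
Riemannian foliation without it was found by Carri\`ere \cite{Carriere}, on a
torus bundle over the circle.

Carri\`ere's example is a {\em Lie foliation}, which means that $K$ is trivial.
El Kacimi Alaoui and Nicolau \cite{EN} proved that a Lie foliation on a compact
manifold is unimodular as soon as $G$ and the closure $\overline\Gamma$ are
unimodular groups. Mac\'ias-Virg\'os and Mart\'in-M\'endez related the failure
of unimodularity to fibrations over the circle, first for Lie foliations
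\cite{MM05} and then for transversely homogeneous ones \cite{MM21}. Their main
result is the following. In it, $K$ is {\em strongly unimodular} if
$\det\Ad_K\equiv1$, and the {\em Blumenthal bundle} is the principal $K$-bundle
$\Gamma\backslash f^*G\to M$ induced by $G\to N$.

\begin{theorem}[{\cite[Theorem 1.3]{MM21}}]\label{OLD}
Suppose that $G_0$ is connected and that $K$ is compact and strongly
unimodular. Let $\F$ be a non-unimodular transversely homogeneous foliation
with model $N$ on a compact manifold $M$, and suppose that each fiber of its
developing map has finitely many connected components. Then $M$, or the leaf
closures, or the total space of the Blumenthal bundle, fiber over $S^1$.
\end{theorem}

We shall give a short proof, which leads to a stronger conclusion.

\begin{theorem}\label{MAIN}
Under the hypotheses of Theorem \ref{OLD}, there is a non-singular closed
base-like $1$-form on $M$. In particular, $M$ fibers over $S^1$.
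\end{theorem}

We keep the plan of \cite{MM05,MM21}. First one shows that $G$ or
$\overline\Gamma$ is not unimodular. Then one turns the modular function of
that group into a closed $1$-form and applies Tischler's theorem. Both steps
can be shortened.

In \cite{MM21}, the first step uses Poincar\'e duality for relative Lie algebra
cohomology, an averaging operator, and a new transverse structure for $\F$,
modeled on the universal covering of $N$ by means of an ``extended group''. We
retain only the averaging. Duality is replaced by an observation on invariant
flows, and the extended group by a finite sum over the components of a fiber.

The second step is divided in \cite{MM21} into three cases, which take place on
the three spaces of Theorem \ref{OLD}. We replace them by one statement about
Lie groups (Proposition \ref{FORM}): {\em every non-unimodular closed subgroup
$H\subset G$ preserves a non-singular closed $1$-form on $N$}. Either $G$
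itself preserves such a form, or we can take the differential of
$$u(gK)=\log\Vert\Ad(g^{-1})\,v\Vert,$$
where $v$ is the exterior product of a basis of the Lie algebra of $H$. Neither
the leaf closures nor the Blumenthal bundle enter the argument. The only tools
that we add to those of \cite{MM21} are some textbook facts on linear algebraic
groups, which show that $u$ has no critical points.

The ingredients of this construction have precedents. \'Alvarez L\'opez
\cite{Alvarez} expressed the obstruction to tautness through the determinant of
Molino's central sheaf, whose role is played here by the line $\R v$. Passing
from $H$ to the normalizer of its Lie algebra is a classical device in the
study of complex homogeneous spaces \cite{Tits}.

The paper is organized in the following way. Section \ref{PRELIM} states the
facts on Lie groups that we take from the literature. Section \ref{THF} deals
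with the developing map. The two steps of the proof occupy Sections \ref{COHOM}
and \ref{NONUNIM}, and we finish with Lie foliations and Carri\`ere's example.

\begin{remark}
Our $G$ and $K$ are the groups denoted by $G_{0\sharp}$ and $K_{0\sharp}$ in
\cite{MM21}, whose arXiv version we follow for numbering. All objects are
smooth, $M$ is connected and has no boundary, and ``non-singular'' means
nowhere zero.
\end{remark}

\section{Preliminaries}\label{PRELIM}

We denote by $\g$ and $\kk$ the Lie algebras of $G$ and $K$, by
$\pi\colon G\to N$ the projection, and by $o=\pi(e)$ the base point. The
pullback of a form $\alpha$ on $N$ by the action of $g\in G$ is written
$g^*\alpha$.

\subsection{Unimodular groups}
The {\em modular function} of a Lie group $H$ is the morphism
$m_H=\vert\det\Ad_H\vert\colon H\to\R^+$, and $H$ is {\em unimodular} if
$m_H\equiv1$. This holds exactly when the Haar measure is bi-invariant, and in
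particular when $H$ is discrete.

\begin{theorem}[Weil, see {\cite[\S2.6]{Folland}}]\label{WEIL}
If $H$ is a closed unimodular subgroup of a unimodular Lie group $G$, then each
of $G/H$ and $H\backslash G$ carries a non-zero $G$-invariant Radon measure,
unique up to a constant factor.
\end{theorem}

\subsection{Algebraic groups}
Let $V$ be a finite-dimensional real vector space. A subgroup of $\GL(V)$ is
{\em algebraic} if it is defined by polynomial equations. A subalgebra of
$\gl(V)$ is {\em algebraic} if it is the Lie algebra of such a subgroup.

\begin{theorem}\label{ALG}\
\begin{enumerate}
\item The derived algebra of any Lie subalgebra of $\gl(V)$ is algebraic. So is
any Lie subalgebra spanned by algebraic subalgebras.
\item Every compact subgroup of $\GL(V)$ is algebraic.
\item An algebraic subgroup of $\GL(V)$ has finitely many connected components
in the usual topology.
\end{enumerate}
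\end{theorem}

Part (1) is due to Chevalley \cite[Ch.~II, \S14]{Chevalley}; see also
\cite[Corollaries 7.7 and 7.9]{Borel}. For (2) see \cite[Ch.~3, \S4]{OV}.
Part (3) holds for every real algebraic variety \cite{Whitney}.

\section{Transversely homogeneous foliations}\label{THF}

\subsection{The developing map}
A transversely homogeneous foliation $\F$ with model $N$ is described by the
following data \cite{Blumenthal}: a regular covering
$p\colon\widetilde M\to M$, whose deck group is identified with a subgroup
$\Gamma\subset G$, and a $\Gamma$-equivariant submersion
$f\colon\widetilde M\to N$, such that the leaves of $p^*\F$ are the connected
components of the fibers of $f$.

A form $\beta$ on $M$ is {\em base-like} if $i_X\beta=0$ and $i_X\dd\beta=0$
whenever $X$ is tangent to $\F$. These forms make up a complex, with cohomology
$H^\bullet(M/\F)$. Each $\Gamma$-invariant form $\alpha$ on $N$ determines a
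base-like form $\alpha_M$ by
\begin{equation}\label{DESCENT}
p^*\alpha_M=f^*\alpha.
\end{equation}
If $\alpha$ is closed, or non-singular, then so is $\alpha_M$, because $f$ is a
submersion.

\subsection{Compact isotropy}
We shall use Hermann's theorem \cite{Hermann}: a Riemannian submersion from a
complete manifold to a connected one is a surjective locally trivial bundle.
The next consequence is standard \cite{Blumenthal,MM21}.

\begin{lemma}\label{BUNDLE}
If $M$ and $K$ are compact and $N$ is connected, then $f$ is a surjective
locally trivial bundle and $\overline\Gamma\backslash G$ is compact.
\end{lemma}

\begin{proof}
Since $K$ is compact, $N$ has a $G$-invariant metric. Through $f$, it induces a
metric on a chosen complement of $T\F$ in $TM$. Extend it to a metric on $M$
for which this complement is orthogonal to $T\F$. The lifted metric on
$\widetilde M$ is complete and makes $f$ a Riemannian submersion, so Hermann's
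theorem applies.

Take a compact set $C\subset\widetilde M$ with $\Gamma C=\widetilde M$. Then
$N=\Gamma f(C)$, so the compact set $\pi^{-1}(f(C))$ maps onto
$\overline\Gamma\backslash G$.
\end{proof}

\section{Cohomology}\label{COHOM}

\subsection{Invariant forms}
Let $H^\bullet_\Gamma(N)$ be the cohomology of the complex of
$\Gamma$-invariant forms on $N$. The following averaging argument comes from
\cite{EN} and \cite[\S4.2]{MM21}. We integrate against a measure, so
orientations need no discussion. In this lemma $G$ may be disconnected and $K$
non-compact; hence it contains the cohomological theorem
\cite[Theorem 1.2]{MM21}.

\begin{lemma}\label{AVERAGE}
If $G$ and $\overline\Gamma$ are unimodular and
$W=\overline\Gamma\backslash G$ is compact, then the natural map
$H^\bullet_G(N)\to H^\bullet_\Gamma(N)$ is injective.
\end{lemma}

\begin{proof}
Theorem \ref{WEIL} gives a right invariant probability measure $\mu$ on $W$. A
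$\Gamma$-invariant form $\alpha$ is $\overline\Gamma$-invariant by continuity,
so $g^*\alpha$ depends only on $[g]\in W$. Put
$$r(\alpha)=\int_W g^*\alpha\;\dd\mu([g]).$$
As $W$ is compact, this form is smooth and $r$ commutes with $\dd$. It is
$G$-invariant because $a^*g^*\alpha=(ga)^*\alpha$. Finally, $r$ fixes the
$G$-invariant forms, so it induces a left inverse in cohomology.
\end{proof}

From now on, {\em $G$ is connected and $K$ is compact}.

\begin{lemma}\label{VOLUME}
If $G$ is unimodular and $K$ is strongly unimodular, then $N$ has a
$G$-invariant volume form $\nu$, and $[\nu]\neq0$ in $H^q_G(N)$.
\end{lemma}

\begin{proof}
Since $G$ is connected and unimodular, $\det\Ad_G\equiv1$. So $K$ acts with
determinant $1$ on $\g$ and on $\kk$, hence on $T_oN=\g/\kk$. This gives $\nu$.

Suppose that $\nu=\dd\alpha$, with $\alpha$ invariant by $G$, and write
$\alpha=i_Y\nu$. The vector field $Y$ is $G$-invariant, hence complete, and
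$L_Y\nu=\nu$. Its flow at time $\log2$ is a diffeomorphism $\psi$ which commutes
with $G$ and satisfies $\psi^*\nu=2\nu$. If $\psi(o)=\pi(a)$, then
$\psi(\pi(g))=\pi(ga)$ for all $g\in G$. But $K$ is compact, so the invariant
measure $\vert\nu\vert$ is the image by $\pi$ of a Haar measure of $G$, and the
latter is preserved by $g\mapsto ga$. Thus $\psi$ preserves $\vert\nu\vert$, a
contradiction.
\end{proof}

Right translations are used in a similar way in
\cite[Proposition 3.9]{Morita}.

\subsection{Unimodular foliations}
We can now recover the criterion of \cite[\S5]{MM21} without changing the
transverse model.

\begin{proposition}\label{UNIM}
Suppose that $M$ is compact, that $K$ is strongly unimodular, and that the
fibers of $f$ have finitely many connected components. If $G$ and
$\overline\Gamma$ are unimodular, then $H^q(M/\F)\neq0$.
\end{proposition}

\begin{proof}
By Lemmas \ref{BUNDLE}, \ref{AVERAGE} and \ref{VOLUME}, the form $\nu$ has no
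$\Gamma$-invariant primitive on $N$. Suppose that the closed form $\nu_M$ given
by \eqref{DESCENT} equals $\dd\beta$, with $\beta$ base-like. We shall construct
such a primitive.

Let $F_1,\dots,F_n$ be the components of the fiber of the bundle $f$. Over a
connected trivializing open set $U\subset N$, the components of $f^{-1}(U)$ are
the sets $U\times F_i$. The restriction of $p^*\beta$ to $U\times F_i$ is
base-like and $F_i$ is connected, so this restriction is the pullback of a
unique form $\beta_i$ on $U$. Moreover $\dd\beta_i=\nu$. Define
$$\alpha\vert_U=\frac1n(\beta_1+\dots+\beta_n).$$
The unordered list of the $\beta_i$ does not depend on the trivialization and
is compatible with shrinking $U$. Hence $\alpha$ is a global form on $N$, with
$\dd\alpha=\nu$. Each $\gamma\in\Gamma$ preserves $p^*\beta$ and sends the
components of $f^{-1}(U)$ bijectively to those of $f^{-1}(\gamma U)$, so
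$\gamma^*\alpha=\alpha$. This contradiction shows that $[\nu_M]\neq0$.
\end{proof}

\section{Non-unimodular foliations}\label{NONUNIM}

\subsection{An invariant closed form}
Recall that $G$ is connected and $K$ is compact.

\begin{proposition}\label{FORM}
If a closed subgroup $H\subset G$ is not unimodular, then $N=G/K$ carries an
$H$-invariant non-singular closed $1$-form.
\end{proposition}

\begin{proof}
Suppose first that $\g\neq[\g,\g]+\kk$, and take a non-zero $\xi\in\g^*$ which
vanishes on $[\g,\g]+\kk$. Since $G$ is connected, $\xi$ is
$\Ad(G)$-invariant. So it defines a $K$-invariant covector on $T_oN=\g/\kk$,
which extends to a non-singular $G$-invariant $1$-form on $N$. This form is
closed, because its pullback to $G$ is the left invariant form $\xi$, and
$\dd\xi(X,Y)=-\xi([X,Y])=0$.

Suppose now that $\g=[\g,\g]+\kk$. Let $\h$ be the Lie algebra of $H$, let
$s=\dim\h\geq1$, and let $v$ span the line $\Lambda^s\h\subset\Lambda^s\g$. For
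the adjoint action of $G$ on $\Lambda^s\g$ we have
\begin{equation}\label{EIGEN}
h\cdot v=\pm\, m_H(h)\,v,\qquad h\in H.
\end{equation}
We claim that there is some $X\in\g$ such that
\begin{equation}\label{SCALE}
\exp(tX)\cdot v=e^t\,v,\qquad t\in\R.
\end{equation}

Indeed, $\ad(\g)$ is spanned by its derived algebra and by the Lie algebra of
the compact group $\Ad(K)$. By Theorem \ref{ALG}(1) and (2), it is the Lie
algebra of an algebraic group $A\subset\GL(\g)$, which contains the connected
group $\Ad(G)$. The subgroup
$$P=\{a\in A\colon a(\h)=\h\}$$
is also algebraic, so it has finitely many components, by Theorem
\ref{ALG}(3). The morphism $P\to\R^+$, $a\mapsto\vert\det(a\vert_\h)\vert$, has
infinite image, since this image contains the non-trivial subgroup $m_H(H)$.
Therefore it is not trivial on the identity component of $P$. Differentiating,
we find $X\in\g$ such that $\ad_X$ preserves $\h$ and
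$\trace(\ad_X\vert_\h)=1$. This proves \eqref{SCALE}.

Choose a $K$-invariant Euclidean norm on $\Lambda^s\g$, and consider the smooth
function
$$u\colon N\to\R,\qquad u(gK)=\log\Vert g^{-1}\cdot v\Vert.$$
By \eqref{EIGEN} and \eqref{SCALE}, for all $x\in N$, $h\in H$ and $t\in\R$,
$$u(hx)=u(x)-\log m_H(h),\qquad u(\exp(tX)\,x)=u(x)-t.$$
The first identity shows that $\dd u$ is $H$-invariant, and the second one that
it is non-singular.
\end{proof}

\subsection{Proof of the main result}
The last ingredient is the following.

\begin{theorem}[Tischler \cite{Tischler}]\label{TISCHLER}
A closed manifold which carries a non-singular closed $1$-form fibers over
$S^1$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{MAIN} and \ref{OLD}]
Since $\F$ is not unimodular, Proposition \ref{UNIM} shows that one of the
groups $G$ and $\overline\Gamma$ is not unimodular. Call it $H$. In both cases
$\Gamma\subset H$, so Proposition \ref{FORM} gives a $\Gamma$-invariant
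non-singular closed $1$-form $\omega$ on $N$. The base-like form $\omega_M$
defined by \eqref{DESCENT} is closed and non-singular, and $M$ fibers over
$S^1$ by Theorem \ref{TISCHLER}.
\end{proof}

The total space of the Blumenthal bundle then fibers over $S^1$ as well,
because it is compact and submerses onto $M$.

\begin{remark}
The delicate case is the one where $\overline\Gamma$ is not unimodular although
its identity component is. In \cite[\S6.2]{MM21} it is treated by integrating
an arbitrary representative of a class in $H^1(\overline\Gamma\backslash G)$.
The resulting function is shown to be equivariant and surjective. Tischler's
theorem also requires it to be a submersion, and we have not found this
verified there. In our proof that property comes from \eqref{SCALE}.
\end{remark}

\subsection{Lie foliations}
A Lie foliation on a compact manifold can be modeled on a connected and simply
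connected group $G$. Then the fibers of $f$ are connected, by Lemma
\ref{BUNDLE} and the homotopy exact sequence. So Theorem \ref{MAIN} removes the
alternative on leaf closures from the result of \cite{MM05}.

\begin{corollary}
A compact manifold with a non-unimodular Lie foliation fibers over $S^1$.
\end{corollary}

\begin{example}
Carri\`ere's flow \cite{Carriere}, regarded as a transversely hyperbolic
foliation, illustrates the delicate case. Let $B\in\SL(2,\Z)$ have an
eigenvalue $\lambda>1$, and let $\ell\neq0$ be a linear form on $\R^2$ with
$\ell\circ B=\lambda\ell$. The manifold $M$ is the quotient of $\R^2\times\R$
by the maps $(w,t)\mapsto(B^nw+m,t+n)$, with $m\in\Z^2$ and $n\in\Z$. Take
$G=\mathrm{PSL}(2,\R)$, acting on the upper half-plane $N$, and
$$f(w,t)=\ell(w)+i\lambda^t.$$
Since $\ell(\Z^2)$ is dense in $\R$, the group $H=\overline\Gamma$ consists of
the maps $z\mapsto\lambda^nz+b$, with $n\in\Z$ and $b\in\R$. Its modular
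function is $\lambda^n$, while $G$ and the identity component of $H$ are
unimodular. In the proof of Proposition \ref{FORM} we can take
$$v=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad
X=\frac12\begin{bmatrix}1&0\\0&-1\end{bmatrix}.$$
Here $X$ normalizes $\h=\R v$ without belonging to it. If $\Vert v\Vert=1$ we
obtain $u(x+iy)=-\log y$, so $\omega_M=-(\log\lambda)\,\dd t$. This form defines
the torus fibration of $M$ over $S^1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Alvarez}
J.~A. \'Alvarez L\'opez,
On the first secondary invariant of Molino's central sheaf,
{\em Ann. Polon. Math.} 64 (1996), 253--265.

\bibitem{Blumenthal}
R.~A. Blumenthal,
Transversely homogeneous foliations,
{\em Ann. Inst. Fourier} 29 (1979), no.~4, 143--158.

\bibitem{Borel}
A. Borel,
{\em Linear algebraic groups}, 2nd ed.,
Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{Carriere}
Y. Carri\`ere,
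Flots riemanniens,
{\em Ast\'erisque} 116 (1984), 31--52.

\bibitem{Chevalley}
C. Chevalley,
{\em Th\'eorie des groupes de Lie, II. Groupes alg\'ebriques},
Hermann, Paris, 1951.

\bibitem{EN}
A. El Kacimi Alaoui and M. Nicolau,
Structures g\'eom\'etriques invariantes et feuilletages de Lie,
{\em Indag. Math. (N.S.)} 1 (1990), 323--333.

\bibitem{Folland}
G.~B. Folland,
{\em A course in abstract harmonic analysis},
CRC Press, 1995.

\bibitem{Hermann}
R. Hermann,
A sufficient condition that a mapping of Riemannian manifolds be a fibre bundle,
{\em Proc. Amer. Math. Soc.} 11 (1960), 236--242.

\bibitem{MM05}
E. Mac\'ias-Virg\'os and P. Mart\'in-M\'endez,
Non-unimodular Lie foliations,
{\em C. R. Math. Acad. Sci. Paris} 340 (2005), no.~5, 359--362.

\bibitem{MM21}
E. Mac\'ias-Virg\'os and P.~L. Mart\'in-M\'endez,
Non-unimodular transversely homogeneous foliations,
{\em Ann. Inst. Fourier} 71 (2021), no.~2, 849--887; arXiv:2005.07975.

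\bibitem{Masa}
X. Masa,
Duality and minimality in Riemannian foliations,
{\em Comment. Math. Helv.} 67 (1992), 17--27.

\bibitem{Morita}
Y. Morita,
Cartan projections of some non-reductive subgroups and proper actions on
homogeneous spaces, arXiv:2106.07848.

\bibitem{OV}
A.~L. Onishchik and E.~B. Vinberg,
{\em Lie groups and algebraic groups},
Springer, 1990.

\bibitem{Reinhart}
B.~L. Reinhart,
Harmonic integrals on foliated manifolds,
{\em Amer. J. Math.} 81 (1959), 529--536.

\bibitem{Tischler}
D. Tischler,
On fibering certain foliated manifolds over $S^1$,
{\em Topology} 9 (1970), 153--154.

\bibitem{Tits}
J. Tits,
Espaces homog\`enes complexes compacts,
{\em Comment. Math. Helv.} 37 (1962/63), 111--120.

\bibitem{Whitney}
H. Whitney,
Elementary structure of real algebraic varieties,
{\em Ann. of Math. (2)} 66 (1957), 545--556.

\end{thebibliography}

\end{document}
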